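# A Pauli principle for spinons and the asymmetry of single-hole photoemission spectra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Photoemission from an antiferromagnetic spin chain, which a quantum gas microscope can emulate, populates almost only one half of the spinon Brillouin zone. This asymmetry has been seen numerically and attributed to a mean-field Fermi sea of spinons. Here we give that Fermi sea an exact formulation. For hopping $t\gg J$, the single-hole spectrum of any state of the chain is generated by an occupation function $0\le f(q)\le1$. It obeys number and energy equations like those of free fermions, so that a low exchange energy forces $f$ towards a step. No integrability or decoupling is used, and temperature, anisotropy and magnetization are arbitrary. We derive sum rules that bound the weight outside the sea by short-range spin correlations. For the Heisenberg ground state, less than $1.3\%$ of the weight lies at $|q|\ge2\pi/3$, but more than $0.13\%$ lies beyond $\pi/2$. We also prove that an inverse-square-root edge at $\pi/2$ must be one-sided, and that the minority sea of a nearly polarized chain is asymptotically perfect.

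## I. Introduction

Quantum gas microscopes give access to spin correlations in Hubbard chains site by site [1]. Bohrdt, Greif, Demler, Knap and Grusdt showed how they can also measure the spectral function $A(k,\omega)$ of a single hole [2]. Photoemission has since been realized in such an apparatus [3], and further protocols have been proposed [4,5].

The central prediction of Ref. [2] for this measurement is a sharp asymmetry. In a Heisenberg chain, the weight collapses when the spinon momentum passes $\pi/2$, as earlier diagonalizations had also indicated [6]. Reference [2] follows the effect numerically in temperature, anisotropy and magnetization, for up to 20 sites. It explains it by a slave-fermion mean field theory, in which the weight is one inside a spinon Fermi sea and zero outside. That theory comes with no error estimate.

For $t\gg J$ the problem reduces to the weights for removing a site from the spin chain and for inserting one [7–9]. These weights have been computed numerically at zero and finite temperature [9–11], and field theory predicts their edge singularities [8,9,12]. Closest to our work are Penc *et al.* [9], who express both weights through one correlation function, and Matveev, Furusaki and Glazman [12], who derive linear relations between them that hold for any Hamiltonian. More recent numerical studies attribute the confinement to half of the zone to interference in an entangled ground state [13], or read it as a spinon Fermi surface assuming that single spinons dominate [14]. To our knowledge, none of these works gives an exact spinon occupation or a proven bound on the weight outside the sea.

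In this paper we obtain both. The new step is to impose the positivity of the *two* weights simultaneously. This confines the phase of an analytic function to a finite interval, and the rescaled phase is the occupation. The tool is the exponential representation of Herglotz functions, familiar from the Markov–Krein moment problem [15,16].

Section II introduces the model and the two weights. Section III presents the results, and Sec. IV proves them. Extensions are discussed in Sec. V, and Sec. VI concludes.

## II. The model

### A. Removing and inserting a spin

We consider an open $t$–XXZ chain of $L$ sites at half filling, with hopping $t$ and bond Hamiltonian

$$h_{j,j+1}=J_zS^z_jS^z_{j+1}+J_\perp(S^x_jS^x_{j+1}+S^y_jS^y_{j+1}).$$

Fix a spin direction $\sigma$. Let $R_j$ delete site $j$ if its spin is $\sigma$ and give zero otherwise, so that $R_j^\dagger$ inserts a spin $\sigma$ at position $j$. Put $a_j=(-1)^{j-1}R_j$. Deleting a site lowers all later labels by one, and therefore [9,12]

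$$a_ja_j^\dagger=1,\qquad a_ia_j^\dagger=-a_{j-1}^\dagger a_i\quad(i<j).\tag{1}$$

Take any sequence of states for which spatial averages of local operators converge as $L\to\infty$. This always holds along a subsequence. Let $n\in(0,1)$ be the density of spins $\sigma$, and let $C_r$ be the average of $\langle\mathbf S_j\cdot\mathbf S_{j+r}\rangle$.

The averages of $\langle a_j^\dagger a_{j+m}\rangle$ and $\langle a_ja_{j+m}^\dagger\rangle$ are positive-definite sequences in $m$, because they are averaged Gram matrices. They therefore equal $\int e^{iqm}d\nu^-$ and $\int e^{-iqm}d\nu^+$ with positive measures $\nu^\mp$, the *removal* and *insertion* weights. With $g_m=\int\cos mq\,d\nu^-$, Eq. (1) gives

$$g_0=n,\qquad \int d\nu^+=1,\qquad \int\cos mq\,d\nu^+=-g_{m-1}\quad(m\ge1).\tag{2}$$

The Hermitian part of $R_j^\dagger R_{j+1}$ is the projector on $\sigma\sigma$ plus $S^x_jS^x_{j+1}+S^y_jS^y_{j+1}$. Hence

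$$1+g_1=\tfrac54-n-C_1.\tag{3}$$

The average of the weights over $\sigma$ obeys the same equations with $n=1/2$, at any magnetization. For this average, $2\nu^-$ is the normalized spin-summed weight, and Appendix B gives

$$g_2=\tfrac18+C_1+\tfrac12C_2.\tag{4}$$

### B. The measured spectrum

For $t\gg J$, the spin-resolved spectral function is [8]

$$A_\sigma(k,\omega)=\int\delta\big(\omega+2t\cos(k-q)\big)\,d\nu^-(q),\tag{5}$$

so $q$ is the spinon momentum. Appendix A proves that, for any stationary state and $L\to\infty$, the Fourier transforms of the two sides at time $\tau$ differ by at most $(|J_z|+2|J_\perp|)|\tau|$. Equation (5) thus holds at any energy resolution coarse compared with $J$, uniformly in temperature.

Our results concern $|q|$. From now on we fold both measures onto $[0,\pi]$ and write their absolutely continuous parts as $Z^\pm(q)\,dq/\pi$. We also use $y=\cos q$, and $w=\nu^-(\{\pi\})$ for a possible atom at the zone boundary.

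## III. Spectra of holes in antiferromagnetic chains

### A. An exact occupation function

For complex $x\notin[-1,1]$, define

$$\Phi(x)=1-nx+(x^2-1)\int\frac{d\nu^-(q)}{x-\cos q}.\tag{6}$$

By Eq. (5), the integral is the hole Green's function at $k=0$, up to normalization, with $x=-\omega/2t$.

**Theorem 1 (Pauli principle).** *For every state there is a function $f$ with $0\le f(q)\le1$, unique almost everywhere, such that*

$$\Phi(x)=(1+g_1)\exp\left[-\frac1\pi\int_0^\pi\frac{q\,f(q)\sin q}{x-\cos q}\,dq\right].\tag{7}$$

*For almost every $q$, with $|\Phi|=|\Phi(\cos q+i0)|$,*

$$Z^-=|\Phi|\,\frac{\sin(qf)}{\sin q},\qquad Z^+=|\Phi|\,\frac{\sin\big(q(1-f)\big)}{\sin q}.\tag{8}$$

*With the density of states $d\lambda=q\,dq/(\pi\sin q)$,*

$$\int f\,d\lambda=\frac12\ln\frac{1+n-2w}{1-n},\qquad \int f\cos q\,d\lambda=\ln\frac{\frac54-n-C_1}{\sqrt{(1-n)(1+n-2w)}}.\tag{9}$$

Spins can be removed only where $f>0$ and inserted only where $f<1$. For $w=0$, the first equation in (9) fixes the number of spinons. The second makes the exchange energy an increasing function of their kinetic energy in the band $-\cos q$. These are the three ingredients of the mean-field picture, but here they are exact. Note that $f$ is a rescaled phase, not the expectation value of a number operator.

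### B. The Fermi sea at any temperature and anisotropy

Choose any $k_F\in(0,\pi)$ and put $y_F=\cos k_F$. Let $\Phi_*$ be the exponential in Eq. (7) for the step $f_*=\theta(k_F-q)$. Integration by parts gives

$$\Phi_*(x)=(x-y_F)^{-k_F/\pi}\exp\left[\frac1\pi\int_0^{k_F}\ln(x-\cos q)\,dq\right].\tag{10}$$

Define

$$B(y)=|\Phi_*(y+i0)|,\qquad p=\sin^2\frac{k_F}2,\qquad X=\frac{1-n}{B(1)},\qquad Y=\frac{1+n}{B(-1)}.$$

**Theorem 2 (Fermi sea).** *For every state and every $k_F$,*

$$D\equiv\int|y-y_F|\,|f-f_*|\,d\lambda\ \le\ \ln\frac{X^pY^{1-p}}{\frac54-n-C_1},\tag{11}$$

*with equality if $w=0$. The weight on the wrong side of $k_F$ obeys the sum rule*

$$\int_{q>k_F}\frac{|y-y_F|}{B(y)}\,d\nu^-+\int_{q<k_F}\frac{|y-y_F|}{B(y)}\,d\nu^+=pX+(1-p)Y-\left(\tfrac54-n-C_1\right).\tag{12}$$

The state enters the right-hand sides only through $n$ and $C_1$. For $n=1/2$ and $k_F=\pi/2$, Eq. (11) becomes

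$$D\le\ln\frac{\sqrt6}{\frac32-2C_1}.\tag{13}$$

The table evaluates this expression. For comparison, the full sea has $\int f_*\cos q\,d\lambda=\frac12\ln2=0.347$.

| State | $C_1$ | Right side of Eq. (13) |
|---|---|---|
| Heisenberg ground state | $\frac14-\ln2$ | 0.026 |
| XX ground state | $-\frac1\pi-\frac1{\pi^2}$ | 0.046 |
| Majumdar–Ghosh dimers | $-\frac38$ | 0.085 |
| Néel state | $-\frac14$ | 0.203 |
| Infinite temperature | $0$ | 0.490 |

The Heisenberg chain thus has a nearly perfect sea because its exchange energy is low. Heating and anisotropy can erode the sea only to the extent that they raise $C_1$.

Since $D\ge0$, every state with $n=1/2$ has $g_1\le\sqrt{3/2}-1\approx0.225$. The mean-field weight $Z^-=\theta(\pi/2-q)$ of Ref. [2] has $g_1=1/\pi\approx0.318$, so no spin state realizes it. The step belongs to $f$, and the corresponding line shape is $Z^-\propto B(\cos q)$ inside the sea.

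### C. Weight outside the sea

Longer-range correlations sharpen Eq. (12). Let $W=2\nu^-$ be the normalized spin-summed weight. Let $G$ be Catalan's constant and $E=e^{2G/\pi}\approx1.79162$.

**Theorem 3.** *(a) For every state,*

$$W\!\left(q\ge\tfrac{2\pi}3\right)\le\frac83E^{2/3}\left[\frac3{\sqrt2E}-\frac{15}{16}+\frac3{4\pi}+\Big(\frac32-\frac1\pi\Big)C_1+\frac{C_2}4\right].\tag{14}$$

*(b) For the Heisenberg ground state, with the exact correlators of Ref. [17],*

$$W\!\left(q\ge\tfrac{2\pi}3\right)<0.013,\qquad W\!\left(q>\tfrac\pi2\right)>0.0013,\qquad W\!\left(q<\tfrac\pi3\right)>0.16.\tag{15}$$

*(c) For the same state, $k_F=\pi/2$ and $\operatorname{Im}x>0$,*

$$\Phi(x)=\Phi_*(x)\left[\mu_0+\frac{\mu_1}x+r(x)\right],\qquad |r(x)|\le\frac{\mu_2}{|x|\operatorname{Im}x},\tag{16}$$

*where $\mu_0\approx1.19315$, $\mu_1\approx0.01623$ and $\mu_2\approx0.00936$ are given by Eq. (24).*

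The right side of Eq. (14) is approximately $1.9088+4.6484\,C_1+0.9834\,C_2$, which is $2.8\%$ in the Heisenberg ground state. It involves only two correlators that a microscope measures directly.

By Eq. (5), part (b) says that the low-energy window $\omega\le-t$ holds more than $16\%$ of the spectrum at $k=0$ and less than $1.3\%$ at $k=\pi$. It also shows that the suppression beyond $\pi/2$ is not an exact selection rule. Part (c), with Eq. (6), gives the broadened $k=0$ spectrum in closed form with an error bound.

### D. Sharpness of the edge

**Theorem 4.** *For every state and every $k_F\in(0,\pi)$, as $\delta\to0$,*

$$\nu^-\big([k_F-\delta,k_F]\big)=O\big(\delta^{1-k_F/\pi}\big),\qquad \nu^-\big((k_F,k_F+\delta]\big)=o\big(\delta^{1-k_F/\pi}\big).\tag{17}$$

Suppose $Z^-\sim A_\pm|q-k_F|^{-\gamma}$ as $q\to k_F^\pm$, with $A_\pm$ not both zero. Then $\gamma\le k_F/\pi$, and equality forces $A_+=0$. Field theory predicts $\gamma=1/2$ at $k_F=\pi/2$ for the Heisenberg chain [8,9,12]. This is the strongest edge that any spin state can have at that momentum, and Eq. (17) forces it to be one-sided, on the side seen in Ref. [2].

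### E. Spin-imbalanced chains

**Theorem 5.** *Consider the ground state of the antiferromagnetic Heisenberg chain at minority density $n\to0$, and take $k_F=\pi n$. For fixed $U>1$,*

$$\int_0^U|u^2-1|\,\big|f(\pi nu)-\theta(1-u)\big|\,du\le\frac n3+O(n^2),\qquad \frac{\nu^-(q\ge U\pi n)}n\le\frac{n}{3(U^2-1)}+O(n^2).\tag{18}$$

The minority Fermi momentum $\pi n$ used in Ref. [2] is therefore asymptotically exact.

## IV. Theoretical analysis

### A. Phase bound and proof of Theorem 1

Write $x=(z+z^{-1})/2$ with $|z|<1$. For $\operatorname{Im}x>0$ we have $\arg z\in(-\pi,0)$, and $z\to e^{-iq}$ as $x\to\cos q+i0$. Introduce

$$S^\pm(x)=\int\frac{\sin^2q\;d\nu^\pm}{x-y}.$$

The identity $x^2-1=(x-y)(x+y)-\sin^2q$ turns Eq. (6) into $\Phi=1+g_1-S^-$. Expanding $\sin q/(x-y)=2\sum_{m\ge1}z^m\sin mq$ and using Eq. (2), we find

$$S^-=\sum_{m\ge1}(g_{m-1}-g_{m+1})z^m,\qquad S^+=(1+g_1)z-\sum_{m\ge2}(g_{m-2}-g_m)z^m.$$

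Consequently,

$$\Phi=1+g_1-S^-,\qquad z\Phi=S^+.\tag{19}$$

Let $\operatorname{Im}x>0$. Positivity of $\nu^-$ gives $\operatorname{Im}\Phi\ge0$. Positivity of $\nu^+$ gives $\operatorname{Im}(z\Phi)<0$, strictly because $\sin^2q\,d\nu^+$ has mass $1+g_1\ge1-n>0$. The sum $\arg z+\arg\Phi$ lies in $(-\pi,\pi)$ and has negative sine. Hence

$$0\le\arg\Phi(x)<-\arg z.\tag{20}$$

Next we examine the real axis. Averaging the last relation in Eq. (2) over $m=1,\dots,N$ and letting $N\to\infty$ gives $\nu^+(\{0\})=-\nu^-(\{0\})$, so both atoms vanish. Dominated convergence in Eq. (6) then yields

$$\Phi(1^+)=1-n,\qquad \Phi(-1^-)=1+n-2w.\tag{21}$$

By Eq. (19), $\Phi$ is nondecreasing for $x>1$ and is at least $1+g_1$ for $x<-1$. It is thus positive on the real axis outside $[-1,1]$.

We now use the following theorem [15]. If $F\not\equiv0$ is analytic in the upper half plane and $\operatorname{Im}F\ge0$, then $\xi(y)=\arg F(y+i0)\in[0,\pi]$ exists almost everywhere, and

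$$\ln F(x)=c+\frac1\pi\int_{\mathbb R}\left(\frac1{y-x}-\frac y{1+y^2}\right)\xi(y)\,dy$$

with real $c$.

For $F=\Phi$, the phase vanishes outside $[-1,1]$, and Eq. (20) gives $0\le\xi(\cos q)\le q$. Set $f=\xi/q$ and fix $c$ by $\Phi(\infty)=1+g_1$. This is Eq. (7), and $f$ is unique because it is determined by the boundary phase. Stieltjes inversion of Eq. (19) gives $Z^-\sin q=\operatorname{Im}\Phi$ and $Z^+\sin q=-\operatorname{Im}(e^{-iq}\Phi)$, which is Eq. (8).

Finally, let $x\to1^+$ and $x\to-1^-$ in Eq. (7). Monotone convergence and Eq. (21) give

$$\int f\,(1+y)\,d\lambda=\ln\frac{1+g_1}{1-n},\qquad \int f\,(1-y)\,d\lambda=\ln\frac{1+n-2w}{1+g_1}.\tag{22}$$

Their half sum and half difference are Eq. (9). ∎

### B. Sum rules and proof of Theorem 2

Because $0\le f\le1$, the functions $f_*-f$ and $y-y_F$ have the same sign. Therefore $D=\int(f_*-f)(y-y_F)\,d\lambda$. Write $y-y_F=p(1+y)-(1-p)(1-y)$, and use Eq. (22) together with $\int f_*(1\pm y)\,d\lambda=\mp\ln B(\pm1)$. The result is

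$$D=p\ln X+(1-p)\ln\frac{1+n-2w}{B(-1)}-\ln(1+g_1),$$

which proves Eq. (11).

For the remaining results we collect the weight on the wrong side of $k_F$ into one measure.

**Lemma.** *There is a finite positive measure $\kappa$ on $[-1,1]$, possibly with an atom at $y_F$, such that*

$$d\kappa=\frac{d\nu^-}{(y_F-y)B(y)}\quad(y<y_F),\qquad d\kappa=\frac{d\nu^+}{(y-y_F)B(y)}\quad(y>y_F),$$

*and*

$$\int(1+y)\,d\kappa=\frac X{1-y_F},\qquad \int(1-y)\,d\kappa=\frac Y{1+y_F},\qquad \int\frac{(1-y^2)\,d\kappa}{x-y}=\frac{\Phi(x)}{(x-y_F)\Phi_*(x)}.\tag{23}$$

*Proof.* Call the last expression $M(x)$. In the upper half plane, $\arg M$ is the Poisson integral of the function equal to $\xi-\pi$ for $y<y_F$, to $\xi-q$ for $y_F<y<1$, and to zero for $y>1$. All these values lie in $[-\pi,0]$, so $\operatorname{Im}M\le0$. Moreover, $M$ is analytic off $[-1,1]$, real on the rest of the real axis, and asymptotic to $(1+g_1)/x$. Hence $M=\int d\mu/(x-y)$ for a positive measure $\mu$ on $[-1,1]$ of mass $1+g_1$.

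On $y<y_F$, the function $\Phi_*$ is analytic and equals $B$. Stieltjes inversion with $\Phi=1+g_1-S^-$ gives $d\mu=(1-y^2)\,d\nu^-/[(y_F-y)B]$ there.

On $y>y_F$, write instead $M=S^+/[(x-y_F)\,z\Phi_*]$. From $\frac1\pi\int_0^\pi\ln(x-\cos q)\,dq=-\ln 2z$ we obtain

$$z\Phi_*=\tfrac12(x-y_F)^{-k_F/\pi}\exp\left[-\frac1\pi\int_{k_F}^\pi\ln(x-\cos q)\,dq\right].$$

This function is analytic and positive on $(y_F,\infty)$, and it equals $B$ on $(y_F,1]$. Thus $d\mu=(1-y^2)\,d\nu^+/[(y-y_F)B]$ there.

Define $d\kappa=d\mu/(1-y^2)$ on $(-1,1)$, and add the atom $w/[(1+y_F)B(-1)]$ at $y=-1$. By Eq. (21), the limits $M(1^+)$ and $-M(-1^-)$ give the first two identities in Eq. (23), the added atom cancelling the term in $w$. Their sum shows that $\kappa$ is finite. ∎

The left side of Eq. (12) is $\int(y-y_F)^2d\kappa$. Insert

$$(y-y_F)^2=\tfrac12(1-y_F)^2(1+y)+\tfrac12(1+y_F)^2(1-y)-(1-y^2)$$

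and use Eq. (23) with $\int(1-y^2)\,d\kappa=1+g_1$. This proves Eq. (12). ∎

### C. Proof of Theorem 3

Take the spin average, so $n=1/2$, and $k_F=\pi/2$. Then $\ln B(y)=\frac1\pi\int_0^{\pi/2}\ln|1-\cos q/y|\,dq$. The standard integrals

$$\int_0^{\pi/2}\ln(1\pm\cos q)\,dq=-\frac\pi2\ln2\pm2G,\qquad \int_0^{\pi/2}\ln(1+2\cos q)\,dq=\frac{4G}3$$

give $B(1)=1/(\sqrt2E)$, $B(-1)=E/\sqrt2$ and $B(-\frac12)=E^{2/3}$. Note that $B$ increases on $[-1,0)$.

Let $s_j=\int y^jd\kappa$ and $\mu_j=\int y^jd\mu=s_j-s_{j+2}$. Equation (23) gives $s_0+s_1=E/\sqrt2$ and $s_0-s_1=3/(\sqrt2E)$. At large $x$,

$$\Phi=1+g_1-\frac{n-g_2}{2x}-\frac{g_1-g_3}{4x^2}+\dots,\qquad \frac1{\Phi_*}=\exp\left[\frac1{\pi x}+\frac1{8x^2}+\dots\right].$$

Multiplying the two series, we obtain

$$\mu_0=1+g_1,\qquad \mu_1=\frac{\mu_0}\pi-\frac{n-g_2}2,\qquad \mu_2=\mu_0\left(\frac18+\frac1{2\pi^2}\right)-\frac{n-g_2}{2\pi}-\frac{g_1-g_3}4.\tag{24}$$

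For $l=1,2$, the polynomial $y^2(1-y)^l$ is nonnegative on $[-1,1]$. Keeping only the region $y\le-\frac12$ gives

$$W\!\left(q\ge\tfrac{2\pi}3\right)\le4\left(\tfrac23\right)^lE^{2/3}\int y^2(1-y)^l\,d\kappa.\tag{25}$$

For $l=1$ the integral equals $(s_0-s_1)-\mu_0+\mu_1$. With Eqs. (3) and (4), this proves part (a).

For the Heisenberg ground state, the values of $g_1,g_2,g_3$ in Appendix B give

$$(s_0,\dots,s_4)=(1.225445,\ 0.041423,\ 0.032298,\ 0.025197,\ 0.022940).$$

For $l=2$ the integral in Eq. (25) is $s_2-2s_3+s_4\approx0.004845$, and the bound is approximately $0.0127$.

Next take $P(y)=-y(1-y)(y-\frac34)^2$, which is nonpositive on $[0,1]$. Then

$$0.00326\approx-\tfrac9{16}s_1+\tfrac{33}{16}s_2-\tfrac52s_3+s_4=\int P\,d\kappa\le\frac{2\,(7/4)^2}{B(-1)}\,\nu^-\!\left(q>\tfrac\pi2\right).$$

Hence $W(q>\pi/2)>0.0013$.

On $[-1,1]$, the polynomial $y^2(2y-1)$ lies below the indicator of $y>\frac12$. Its integral against $W$ is $3g_1+g_3-g_2-\frac12\approx0.1617$. This completes part (b).

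Part (c) follows from $\Phi/\Phi_*=xM$ and

$$xM=\mu_0+\frac{\mu_1}x+\frac1x\int\frac{y^2\,d\mu}{x-y}.\qquad\blacksquare$$

### D. Proof of Theorem 4

The modulus of the exponential factor in Eq. (10) is bounded near $[-1,1]$. Thus $(y_F-y)B(y)\le\text{const}\cdot(q-k_F)^{1-k_F/\pi}$ for $q>k_F$. Finiteness of $\kappa$ then implies

$$\int_{q>k_F}(q-k_F)^{-(1-k_F/\pi)}\,d\nu^-<\infty.$$

The contribution of $(k_F,k_F+\delta]$ to this integral tends to zero, which gives the second estimate in Eq. (17).

For the first, $|M(y_F+i\delta)|\le(1+g_1)/\delta$ implies $|\Phi(y_F+i\delta)|=O(\delta^{-k_F/\pi})$. By Eq. (19),

$$\int_{|y-y_F|\le\delta}\sin^2q\,d\nu^-\le2\delta\operatorname{Im}\Phi(y_F+i\delta)=O\big(\delta^{1-k_F/\pi}\big).\qquad\blacksquare$$

### E. Proof of Theorem 5

Use the Jordan–Wigner Fermi sea at density $n$ as a trial state. By Wick's theorem, the Heisenberg ground state has

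$$C_1\le\left(n-\tfrac12\right)^2-\frac{\sin\pi n}\pi-\frac{\sin^2\pi n}{\pi^2}.$$

Equation (3) then gives

$$1+g_1\ge1+n-\frac{\pi^2n^3}6-\frac{\pi^2n^4}3+O(n^5).$$

For $k_F=\pi n$ we have $\ln B(-1)=\frac1\pi\int_0^{k_F}q\tan(q/2)\,dq=\pi^2n^3/6+O(n^5)$. Therefore

$$Y=1+n-\frac{\pi^2n^3}6-\frac{\pi^2n^4}6+O(n^5).$$

Furthermore, $\ln(X/Y)=2\int f_*\,d\lambda-2\operatorname{artanh}n=O(n^3)$ and $p=O(n^2)$. Both $X^pY^{1-p}$ and $pX+(1-p)Y$ thus equal $Y+O(n^5)$. The right sides of Eqs. (11) and (12) are consequently at most $\pi^2n^4/6+O(n^5)$.

For $q=\pi nu$ with $u\le U$, we have $d\lambda=n\,du$ and $|y-y_F|=\frac12\pi^2n^2|u^2-1|$, both up to factors $1+O(n^2)$. Equation (11) gives the first bound in Eq. (18).

For $q>k_F$, the weight $(y_F-y)/B(y)$ increases with $q$. Also $B(y)\le[(1-y)/(y_F-y)]^n$, which is $1+O(n)$ at $u=U$. Equation (12) then gives the second bound. ∎

## V. Extensions

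### A. Measuring the occupation

For $t\gg J$, the spectrum at the single momentum $k=0$ determines $\Phi$ through Eq. (6), and hence $f(q)=\arg\Phi(\cos q+i0)/q$. The scheme of Ref. [2] can therefore measure the spinon occupation itself. Inequality (20) holds at every finite $\operatorname{Im}x$, so it can be tested directly on broadened data.

### B. Other chains

The proofs of Theorems 1, 2 and 4 use only Eq. (1) and positivity. They hold for any number of internal states, including SU($N$) chains, if $\frac54-n-C_1$ is read as $1+g_1$. The same two weights are the spin factors in the removal and addition spectra of the doped $U\to\infty$ Hubbard chain [9], so the constraints apply to those factors as well.

## VI. Summary and outlook

We have replaced the mean-field account of the photoemission asymmetry by exact statements. Every state of a spin chain has an occupation function obeying a Pauli bound, and its distance from a Fermi sea is controlled by the exchange energy. The resulting sum rules bound the weight outside the sea and constrain the edge.

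These results concern the spectrum for $t\gg J$ and do not resolve structure on the scale $J$. They do not give a small bound on the total weight immediately beyond $\pi/2$. Theorem 4 constrains the Heisenberg edge singularity but does not prove that it exists. Extending the phase bound to the frequency-resolved spinon weight is a natural next problem.

## Appendix A: Reduction to the removal weight

Label one-hole states by the hole position $j$ and the ordered list of the remaining $L-1$ spins. Then $c_{j\sigma}=|j\rangle\otimes a_j$, and the one-hole Hamiltonian is $H=K+H_s-b$. Here:

- $K=-t\sum_j(|j+1\rangle\langle j|+\text{h.c.})$ moves the hole.
- $H_s$ is the XXZ Hamiltonian of the $L-1$ spins, and it commutes with $K$.
- $b=\sum_{j=2}^{L-1}|j\rangle\langle j|\otimes h_{j-1,j}$ removes the bond across the hole.

Let $H_0$ be the undoped Hamiltonian and $c_k=L^{-1/2}\sum_je^{-ikj}c_{j\sigma}$. The operator $H_sR_j-R_jH_0$ contains at most three bond terms, and different hole positions are orthogonal. Hence $\|H_sc_k-c_kH_0\|\le3\|h\|$, while $\|b\|\le\|h\|$ and $\|c_k\|\le1$.

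Differentiating $e^{iH\tau}e^{-iK\tau}c_k\,e^{-iH_0\tau}$ with respect to $\tau$ now gives

$$\big\|e^{-iH\tau}c_k\,e^{iH_0\tau}-e^{-iK\tau}c_k\big\|\le4\|h\|\,|\tau|=(|J_z|+2|J_\perp|)\,|\tau|.$$

For a state commuting with $H_0$, we have $\int A_\sigma e^{-i\omega\tau}d\omega=\langle c_k^\dagger e^{-iH\tau}c_k\,e^{iH_0\tau}\rangle$. Up to the error above, this equals

$$\frac1L\sum_{i,j}e^{ik(i-j)}\langle i|e^{-iK\tau}|j\rangle\,\langle a_i^\dagger a_j\rangle.$$

At fixed $\tau$, the free propagator decays faster than exponentially in $|i-j|$, and the ends contribute $O(1/L)$. The sum therefore tends to $\int e^{2it\tau\cos(k-q)}d\nu^-(q)$, the Fourier transform of Eq. (5).

The density and three-site terms of the $t$–$J^*$ model have norm $O(J)$ in the one-hole sector, apart from a constant shared with $H_0$. They change only the prefactor of the error.

## Appendix B: Short-range moments

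The operator $\sum_\sigma R_j^\dagger R_{j+m}$ is the cyclic permutation $\mathcal P_{m+1}$ of $m+1$ spins. For the spin average, $g_m=\frac12(-1)^m\operatorname{Re}\langle\mathcal P_{m+1}\rangle$. Writing $(ij)=\mathbf S_i\cdot\mathbf S_j$, the standard ring-exchange identities are

$$\mathcal P_3+\mathcal P_3^{-1}=\tfrac12+2\sum_{i<j}(ij),$$

$$\mathcal P_4+\mathcal P_4^{-1}=\tfrac14+\sum_{i<j}(ij)+4\big[(12)(34)+(14)(23)-(13)(24)\big].$$

The first gives Eq. (4). In an isotropic state, the square bracket has expectation value

$$9\langle S_1^xS_2^xS_3^zS_4^z\rangle-3\langle S_1^xS_2^zS_3^xS_4^z\rangle+9\langle S_1^xS_2^zS_3^zS_4^x\rangle.$$

Reference [17] gives all the required Heisenberg ground-state correlators in closed form. Their values are $C_1=\frac14-\ln2$, $C_2=\frac14-4\ln2+\frac94\zeta(3)$ and $C_3\approx-0.150746$. The three four-spin correlators are approximately $0.027510$, $-0.007080$ and $0.010286$. Inserting the closed forms yields

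$$g_1=\ln2-\tfrac12\approx0.1931472,$$

$$2g_2=1-6\ln2+\tfrac94\zeta(3)\approx-0.4542551,$$

$$-2g_3=1-12\ln2+\tfrac{27}2\zeta(3)-9\zeta(3)\ln2-\tfrac{27}8\zeta(3)^2-\tfrac{75}8\zeta(5)+\tfrac{75}4\zeta(5)\ln2\approx0.2897495.$$

## References

[1] M. Boll *et al.*, Science **353**, 1257 (2016).

[2] A. Bohrdt, D. Greif, E. Demler, M. Knap and F. Grusdt, Phys. Rev. B **97**, 125117 (2018); arXiv:1710.08925.

[3] P. T. Brown *et al.*, Nat. Phys. **16**, 26 (2020).

[4] C. Weitenberg, L. Asteria, O. Carlsson, A. Bohrdt and F. Grusdt, arXiv:2602.12142.

[5] E. Granet, R. Nigmatullin, D. T. Stephen and H. Dreyer, arXiv:2605.01440.

[6] K. J. von Szczepanski, P. Horsch, W. Stephan and M. Ziegler, Phys. Rev. B **41**, 2017 (1990).

[7] M. Ogata and H. Shiba, Phys. Rev. B **41**, 2326 (1990).

[8] S. Sorella and A. Parola, J. Phys.: Condens. Matter **4**, 3589 (1992); Phys. Rev. B **57**, 6444 (1998).

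[9] K. Penc, K. Hallberg, F. Mila and H. Shiba, Phys. Rev. B **55**, 15475 (1997).

[10] J. C. Talstra and S. P. Strong, arXiv:cond-mat/9704001.

[11] M. Soltanieh-ha and A. E. Feiguin, arXiv:1406.4471.

[12] K. A. Matveev, A. Furusaki and L. I. Glazman, Phys. Rev. B **76**, 155320 (2007).

[13] T. Kulka, M. Panfil, M. Berciu and K. Wohlfeld, arXiv:2303.02276.

[14] T. Nakamoto, Y. Murakami and N. Tsuji, arXiv:2603.18982.

[15] N. Aronszajn and W. F. Donoghue, J. Anal. Math. **5**, 321 (1956).

[16] M. G. Krein and A. A. Nudelman, *The Markov Moment Problem and Extremal Problems* (American Mathematical Society, 1977).

[17] K. Sakai, M. Shiroishi, Y. Nishiyama and M. Takahashi, Phys. Rev. E **67**, 065101(R) (2003); arXiv:cond-mat/0302564. The values of $C_1$ and $C_2$ quoted there are due to Hulthén (1938) and Takahashi (1977).
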